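\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic unconditionality and copies of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable real Banach space embeds almost isometrically in a space with a shrinking 1-unconditional basis if and only if it is asymptotically unconditional and has no complemented copy of $\ell_1$. In particular properties $(au)$ and $(au^*)$ coincide for spaces not containing $\ell_1$, as conjectured by Cowell and Kalton. The hypothesis on $\ell_1$ is needed even for a much weaker conclusion: we construct a separable asymptotically unconditional space which is not isomorphic to a subspace of any space with an unconditional basis.
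\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces will be real. Cowell and Kalton \cite{CK} have characterized the separable Banach spaces which embed almost isometrically into spaces with a shrinking 1-unconditional basis, and Johnson and Zheng \cite{JZ1,JZ2} have solved the corresponding isomorphic problem. Outside the reflexive case both characterizations are conditions on the dual space. The purpose of this paper is to determine when the almost isometric embedding follows from the natural condition on the space itself.

We recall the definitions. A separable Banach space $X$ has {\it property $(au)$} if for each $x\in X$ and $\delta>0$ some closed finite-codimensional subspace $F$ satisfies
\begin{equation}\label{au}
\|x-y\|\le(1+\delta)\|x+y\|,\qquad y\in F.
\end{equation}
A weaker, sequential, condition is Sims's property WORTH \cite{Sims}: $\|x+x_n\|-\|x-x_n\|\to0$ for all $x\in X$ and all weakly null sequences $(x_n)_{n=1}^\infty$. Finally $X$ has {\it property $(au^*)$}, called $(wM^*)$ by Lima \cite{Lima}, if
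$$\lim_{n\to\infty}(\|x^*+x_n^*\|-\|x^*-x_n^*\|)=0$$
for all $x^*\in X^*$ and all weak$^*$-null sequences $(x_n^*)_{n=1}^\infty$.

The main theorem of \cite{CK} states that $(au^*)$ is equivalent to almost isometric embeddability into spaces with a shrinking 1-unconditional basis. Property $(au^*)$ implies $(au)$, while $\ell_1$ has $(au)$ and fails $(au^*)$. Cowell and Kalton conjectured that the two properties are equivalent whenever $X$ does not contain $\ell_1$. They proved this under a stronger hypothesis, the weak alternating Banach--Saks property (\cite{CK}, Theorem 6.4), and left the question open even for spaces with separable dual. We know of no later progress. For the more restrictive properties $(M)$ and $(M^*)$ the analogous statement is a theorem of Kalton and Werner \cite{KW}.

Our main result (Theorem \ref{main}) proves the conjecture in a stronger form: a separable space has $(au^*)$ if and only if it has $(au)$ and contains no {\it complemented} copy of $\ell_1$. It is also equivalent that $X$ has WORTH and contains no copy of $\ell_1$. Thus a separable space with $(au)$ either has a complemented copy of $\ell_1$ or embeds almost isometrically into a space with a shrinking 1-unconditional basis. The embedding itself is supplied by \cite{CK}; what is new is the passage from $X$ to $X^*$. It rests on Baire's theorem on points of continuity and, for the statement about complemented copies, on Hindman's theorem.

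Every subspace of a space with a 1-unconditional basis has $(au)$, whether or not the basis is shrinking. One would therefore like to delete both the hypothesis on $\ell_1$ and the word ``shrinking'', and to characterize the almost isometric subspaces of spaces with a 1-unconditional basis by $(au)$ alone. Our second result (Theorem \ref{example}) is that this fails, even isomorphically. There is a separable Schur space with $(au)$ which does not embed into any space with an unconditional basis. The usual obstruction to such an embedding is not available here, since $(au)$ always implies Pe\l czy\'nski's property (u) (Corollary \ref{u}). We also show that ``almost isometrically'' cannot be replaced by ``isometrically'' in the main result (Proposition \ref{noniso}).

\section{Reflections of functionals}

We use the following results of \cite{CK} (Lemma 2.1, Proposition 2.3 and Theorem 4.2 there).

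\begin{Thm}[Cowell--Kalton]\label{CKthm}
Let $X$ be a separable Banach space.
\newline (i) If $X$ has $(au)$, $E\subset X$ is a finite-dimensional subspace and $\delta>0$, then there is a closed finite-codimensional subspace $F$ for which \eqref{au} holds simultaneously for all $x\in E$.
\newline (ii) If $X$ has $(au^*)$ then it has $(au)$.
\newline (iii) $X$ has $(au^*)$ if and only if, for every $\delta>0$, it is $(1+\delta)$-isomorphic to a subspace of a space with a shrinking 1-unconditional basis.
\end{Thm}

Property $(au)$ will be applied through the next Lemma.

\begin{Lem}\label{reflection}
Let $X$ be a separable Banach space with $(au)$, let $E\subset X$ be a finite-dimensional subspace and let $\delta>0$. Then there are a closed finite-codimensional subspace $F$ and a map $R:X^*\to X^*$, not necessarily linear, such that for every $x^*\in X^*$
$$\|Rx^*\|\le(1+\delta)\|x^*\|,\qquad (Rx^*)|_E=x^*|_E,\qquad (Rx^*)|_F=-x^*|_F.$$
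\end{Lem}

\begin{proof}
Take $F$ from Theorem \ref{CKthm} (i). Putting $y=-x$ in \eqref{au} shows that $E\cap F=\{0\}$. The functional $x+y\mapsto x^*(x-y)$ on $E\oplus F$ has norm at most $(1+\delta)\|x^*\|$, and we let $Rx^*$ be a Hahn--Banach extension of it.
\end{proof}

The important point is that $Rx^*+x^*$ always lies in the finite-dimensional space $F^\perp$.

We also need the relation between $(au)$ and WORTH. Recall that if $X$ is separable and contains no copy of $\ell_1$, then each point of the weak closure of a bounded set $A\subset X$ is the weak limit of a sequence in $A$ \cite{OR,BFT}.

\begin{Lem}\label{worth}
Let $X$ be a separable Banach space.
\newline (i) It suffices to check the definition of $(au)$ for a dense set of $x\in X$.
\newline (ii) Property $(au)$ implies WORTH, and the converse holds if $X$ contains no copy of $\ell_1$.
\end{Lem}

\begin{proof}
Fix $x\in X$. If $(w_\alpha)$ is a bounded weakly null net and $F$ is closed and of finite codimension then $d(w_\alpha,F)\to0$. Hence if the definition of $(au)$ is satisfied at $x$ then
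\begin{equation}\label{net}
\lim_\alpha(\|x-w_\alpha\|-\|x+w_\alpha\|)=0
\end{equation}
for every such net.

Suppose instead that it fails at $x$. Then $x\ne0$ and, for some $\delta>0$, the set $A=\{w:\|x-w\|>(1+\delta)\|x+w\|\}$ meets every closed subspace of finite codimension. Thus $0$ is in the weak closure of $A$. For $w\in A$ we have $\delta\|x+w\|<\|x-w\|-\|x+w\|\le2\|x\|$, so $A$ is bounded. Also $\|x-w\|\ge\|x\|$, and therefore
$$\|x-w\|-\|x+w\|\ge\frac{\delta}{1+\delta}\|x\|,\qquad w\in A.$$
So \eqref{net} fails for some bounded weakly null net, which can be taken to be a sequence if $X$ contains no copy of $\ell_1$. This proves (ii). Part (i) follows because the set of $x$ satisfying \eqref{net} for all bounded weakly null nets is closed.
\end{proof}

\section{Weakly Cauchy sequences and copies of $\ell_1$}

Let $X$ be separable and let $K$ be $B_{X^*}$ with the weak$^*$ topology, a compact metrizable space. To a weakly Cauchy sequence $(x_n)_{n=1}^\infty$ in $X$ we associate its limit $f(x^*)=\lim_nx^*(x_n)$ and two bounded functions on $K$:
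$$\overline f(x^*)=\inf_{U,m}\ \sup_{y^*\in U,\ n\ge m}y^*(x_n),\qquad
\underline f(x^*)=\sup_{U,m}\ \inf_{y^*\in U,\ n\ge m}y^*(x_n).$$
Here $U$ runs over the open neighborhoods of $x^*$ in $K$ and $m\in\mathbb N$. These functions depend on the sequence and not only on $f$. Clearly $\overline f$ is upper semicontinuous, $\underline f$ is lower semicontinuous and $\underline f\le f\le\overline f$. By metrizability, $\overline f(x^*)$ and $\underline f(x^*)$ are the largest and the smallest of the numbers
\begin{equation}\label{limits}
\lim_{k\to\infty}y_k^*(x_{n_k}),\qquad\text{where } y_k^*\to x^*\text{ in }K\text{ and }n_k\to\infty.
\end{equation}
Semicontinuous functions on the dual ball are a familiar tool in connection with property (u); see \cite{GL,HOR}. What we need is the following identity.

\begin{Prop}\label{midpoint}
If $X$ is a separable Banach space with $(au)$, then $\overline f+\underline f=2f$ on $K$ for every weakly Cauchy sequence in $X$.
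\end{Prop}

\begin{proof}
Let $p=\overline f-f$ and $q=f-\underline f$. We must show that $p=q$.

{\it Claim: If $x^*\in K$, $U$ is a neighborhood of $x^*$ in $K$ and $\eta>0$, then there exists $y^*\in U$ with $q(y^*)>p(x^*)-\eta$.}

{\it Proof of the claim:} Choose a finite-dimensional $E\subset X$ and $\delta>0$ so that $(1+\delta)^{-1}p(x^*)>p(x^*)-\eta$, and so that $U$ contains every element of $K$ which agrees with $(1+\delta)^{-1}x^*$ on $E$. Let $F$ and $R$ be given by Lemma \ref{reflection}. Pick $x_k^*\to x^*$ in $K$ and $n_k\to\infty$ with $x_k^*(x_{n_k})\to\overline f(x^*)$.

The sequence $v_k^*=Rx_k^*+x_k^*$ is bounded in $F^\perp$, so after passing to a subsequence it converges {\it in norm} to some $v^*$. The functionals
$$y_k^*=\frac{Rx_k^*}{1+\delta}=\frac{v_k^*-x_k^*}{1+\delta}$$
belong to $K$ and converge weak$^*$ to $y^*=(1+\delta)^{-1}(v^*-x^*)$. On $E$ we have $y^*=(1+\delta)^{-1}x^*$, so $y^*\in U$. By the norm convergence, $v_k^*(x_{n_k})\to f(v^*)$. Hence
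$$\underline f(y^*)\le\lim_{k\to\infty}y_k^*(x_{n_k})=\frac{f(v^*)-\overline f(x^*)}{1+\delta}=f(y^*)-\frac{p(x^*)}{1+\delta},$$
and the claim follows.

Now suppose that $A=\{x^*\in K:|p(x^*)-q(x^*)|>\epsilon\}$ is nonempty for some $\epsilon>0$. Since $f$ is a pointwise limit of continuous functions, its restriction to the closure of $A$ has a point of continuity by Baire's theorem. So there is an open set $U\subset K$ which meets $A$ and satisfies
\begin{equation}\label{osc}
|f(y^*)-f(x^*)|<\epsilon,\qquad x^*,y^*\in U\cap A.
\end{equation}
Fix $x^*\in U\cap A$. Replacing $(x_n)$ by $(-x_n)$ interchanges $p$ and $q$, so we may assume that $p(x^*)-q(x^*)>\epsilon+4\eta$ for some $\eta>0$. By semicontinuity and the claim there exists $y^*\in U$ with
$$\overline f(y^*)<\overline f(x^*)+\eta,\qquad \underline f(y^*)>\underline f(x^*)-\eta,\qquad q(y^*)>p(x^*)-\eta.$$
Since $p+q=\overline f-\underline f$, we obtain
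\begin{align*}
q(y^*)-p(y^*)&=2q(y^*)-(\overline f(y^*)-\underline f(y^*))\\
&>2p(x^*)-(p(x^*)+q(x^*))-4\eta>\epsilon.
\end{align*}
Thus $y^*\in U\cap A$. On the other hand
\begin{align*}
f(y^*)=\underline f(y^*)+q(y^*)&>\underline f(x^*)+p(x^*)-2\eta\\
&=f(x^*)+p(x^*)-q(x^*)-2\eta>f(x^*)+\epsilon.
\end{align*}
This contradicts \eqref{osc}.
\end{proof}

Recall that $X$ has {\it property (u)} if each weakly Cauchy sequence differs by a weakly null sequence from the partial sums of a weakly unconditionally Cauchy (WUC) series. A standard argument (cf.\ \cite{HOR}) now gives:

\begin{Cor}\label{u}
Every separable Banach space with $(au)$ has property (u).
\end{Cor}

\begin{proof}
Let $(x_n)_{n=1}^\infty$ be weakly Cauchy. Each of $\overline f$ and $\underline f$ is the pointwise limit of a bounded monotone sequence in $C(K)$. By Proposition \ref{midpoint}, $f$ is therefore the pointwise limit of a sequence $(\varphi_n)$ in $C(K)$ with $\sum_n|\varphi_{n+1}-\varphi_n|$ bounded on $K$. Then $(x_n-\varphi_n)$ is weakly null in $C(K)$. By Mazur's theorem there are successive convex blocks $(y_n)$ of $(x_n)$ and $(\psi_n)$ of $(\varphi_n)$ with $\|y_n-\psi_n\|_{C(K)}<2^{-n}$. As $\sum_n|\psi_{n+1}-\psi_n|\le\sum_n|\varphi_{n+1}-\varphi_n|$, the series $\sum_n(y_{n+1}-y_n)$ is WUC. Finally $(x_n-y_n)$ is weakly null.
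\end{proof}

We turn to copies of $\ell_1$. For nonempty finite sets $A,B\subset\mathbb N$ write $B<A$ if $\max B<\min A$. A {\it block sequence} is a sequence $\mathcal B=(B_1<B_2<\cdots)$ of such sets, and $FU(\mathcal B)$ denotes the family of nonempty finite unions of its terms. Hindman's theorem \cite{Hindman}, in its finite unions form, states that for each finite partition of $FU(\mathcal B)$ there is a block sequence $\mathcal B'$ with $FU(\mathcal B')$ contained in one cell.

\begin{Prop}\label{complemented}
Let $X$ be a separable Banach space with $(au)$. If $X$ contains a copy of $\ell_1$, then it contains a complemented copy of $\ell_1$.
\end{Prop}

\begin{proof}
Fix $\delta_n>0$ with $\prod_n(1+\delta_n)\le2$. We inductively choose successive normalized blocks $x_n$ of a sequence equivalent to the $\ell_1$-basis, closed finite-codimensional subspaces $F_1\supset F_2\supset\cdots$ and maps $R_n$. We require that $F_n$ and $R_n$ satisfy Lemma \ref{reflection} for $E=[x_1,\ldots,x_n]$ and $\delta=\delta_n$, and that $x_{n+1}\in F_n$. Since $(x_n)$ is equivalent to the $\ell_1$-basis, there exists $x^*\in X^*$ with $x^*(x_n)=1$ for all $n$.

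Let $S_n=R_{2n-1}\circ R_{2n}$. For every $y^*\in X^*$ we have $S_ny^*-y^*\in F_{2n}^\perp$. Furthermore $S_n$ changes the sign of $y^*(x_{2n})$ and does not change $y^*(x_m)$ for $m\ne2n$. For $A=\{n_1<\cdots<n_k\}$ put
$$x_A^*=S_{n_1}\circ\cdots\circ S_{n_k}(x^*).$$
Then $\|x_A^*\|\le2\|x^*\|$, and $x_A^*(x_{2n})$ is $-1$ for $n\in A$ and $1$ for $n\notin A$. If $B$ is fixed, the functionals $x^*_{B\cup A}-x_A^*$ with $A>B$ form a bounded subset of the finite-dimensional space $F_{2\max B}^\perp$. They can thus be covered by finitely many balls of any prescribed radius.

Let $\mathcal B_0$ be the sequence of singletons. Given $\mathcal B_{j-1}$, let $B_j$ be its first term and apply Hindman's theorem to the remaining terms. We obtain $v_j^*\in X^*$ and a block sequence $\mathcal B_j$, whose terms belong to $FU(\mathcal B_{j-1})$ and lie after $B_j$, such that
\begin{equation}\label{hind}
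\|x^*_{B_j\cup A}-x_A^*-v_j^*\|\le2^{-j},\qquad A\in FU(\mathcal B_j).
\end{equation}
This applies in particular when $A$ is a nonempty finite union of sets $B_i$ with $i>j$. Given $j_1<\cdots<j_k$, put $j_{k+1}=j_k+1$ and $A_r=B_{j_r}\cup\cdots\cup B_{j_{k+1}}$. Using \eqref{hind} with $j=j_r$ and $A=A_{r+1}$, and summing, we get
$$\Big\|\sum_{r=1}^kv_{j_r}^*\Big\|\le\|x^*_{A_1}-x^*_{A_{k+1}}\|+1\le4\|x^*\|+1.$$
Thus $\sum_jv_j^*$ is WUC. Evaluating \eqref{hind} at $x_{2n}$ with $n\in B_j$ gives $\|v_j^*\|\ge3/2$, so the series does not converge. By the theorems of Bessaga and Pe\l czy\'nski \cite{BP}, $X^*$ contains $c_0$ and hence $X$ contains a complemented copy of $\ell_1$.
\end{proof}

\section{The main result}

\begin{Thm}\label{main}
For a separable Banach space $X$ the following are equivalent:
\newline (i) $X$ has $(au)$ and contains no complemented copy of $\ell_1$.
\newline (ii) $X$ has $(au)$ and contains no copy of $\ell_1$.
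\newline (iii) $X$ has WORTH and contains no copy of $\ell_1$.
\newline (iv) $X$ has $(au^*)$.
\newline (v) For every $\delta>0$, $X$ is $(1+\delta)$-isomorphic to a subspace of a Banach space with a shrinking 1-unconditional basis.
\end{Thm}

\begin{proof}
(i) $\iff$ (ii) follows from Proposition \ref{complemented}, and (ii) $\iff$ (iii) from Lemma \ref{worth}. By Theorem \ref{CKthm}, (iv) and (v) are equivalent and imply $(au)$. They imply (ii), since (v) makes $X^*$ separable.

It remains to prove (ii) $\implies$ (iv). Suppose $(au^*)$ fails. After passing to a subsequence, scaling and possibly changing signs, we have $x^*\in X^*$ and a weak$^*$-null sequence $(x_n^*)$ with
$$\|x^*+x_n^*\|\le1\quad\text{for all }n,\qquad \lim_{n\to\infty}\|x^*-x_n^*\|=\lambda>1.$$
Choose $x_n\in B_X$ with $(x^*-x_n^*)(x_n)\to\lambda$. By Rosenthal's theorem \cite{Rosenthal} we may assume that $(x_n)$ is weakly Cauchy. Let $f,\overline f,\underline f$ be the associated functions. Now $x^*+x_n^*\to x^*$ in $K$, so by \eqref{limits}
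$$\underline f(x^*)\le\lim_{n\to\infty}(x^*+x_n^*)(x_n)=2f(x^*)-\lambda.$$
Proposition \ref{midpoint} gives $\overline f(x^*)\ge\lambda>1$. This is impossible, since $\|x_n\|\le1$ for all $n$.
\end{proof}

The passage to the dual does not require separability.

\begin{Cor}
Let $X$ be any Banach space which has WORTH and contains no copy of $\ell_1$. Then $X$ is an Asplund space, and $\|x^*+x_\alpha^*\|-\|x^*-x_\alpha^*\|\to0$ for every $x^*\in X^*$ and every bounded weak$^*$-null net $(x_\alpha^*)$.
\end{Cor}

\begin{proof}
By Theorem \ref{main} every separable subspace has $(au^*)$ and separable dual; in particular $X$ is Asplund. If the second assertion fails, we pass to a subnet along which the differences have modulus at least $\epsilon>0$. Inductively choose terms $y_n^*$ of the net and finite sets $\emptyset=D_0\subset D_1\subset\cdots\subset B_X$ so that $|y_n^*|<1/n$ on $D_{n-1}$ and $D_n$ norms both functionals $x^*\pm y_n^*$ to within $1/n$. Restricting to the closed linear span of $\bigcup_nD_n$ contradicts $(au^*)$ for that space.
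\end{proof}

{\bf Remark.} One cannot insert the word ``complemented'' in (iii). The separable $\mathcal L_\infty$-space with the Schur property of Bourgain and Delbaen \cite{BD} trivially has WORTH, and it contains $\ell_1$ but no complemented copy of $\ell_1$.

We close this section by showing that one cannot take $\delta=0$ in (v).

\begin{Prop}\label{noniso}
There is a space $X$, isomorphic to $c_0$, which satisfies the conditions of Theorem \ref{main} but is not isometric to a subspace of any space with a 1-unconditional basis.
\end{Prop}

\begin{proof}
Let $\lambda_n=n/(n+1)$ and let $X$ be the space of null sequences $x=(x_n)_{n=0}^\infty$ under the norm
$$\|x\|=\sup_{n\ge1}\max(|x_0+x_n|,|x_0-\lambda_nx_n|).$$
As $\|x\|\ge|x_0|$, this is equivalent to the supremum norm. If $x$ is supported in $[0,m]$ and $y$ in $(m,\infty)$, where $m\ge1$, then
$$\max(\|x\|,|x_0|+\lambda_m\|y\|_\infty)\le\|x\pm y\|\le\max(\|x\|,|x_0|+\|y\|_\infty).$$
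Thus $\|x-y\|\le\lambda_m^{-1}\|x+y\|$. By Lemma \ref{worth} (i), $X$ has $(au)$, and so it satisfies (ii) of Theorem \ref{main}.

Suppose $X\subset Y$ isometrically, where $Y$ has a 1-unconditional basis. Write $e_n,e_n^*$ for the unit vectors and coordinate functionals of $X$. Choose a partial sum projection $P$ of $Y$ with $\|e_0-Pe_0\|<1$. For $n\ge1$ extend $e_0^*+e_n^*$ to $y_n^*\in B_{Y^*}$ and put $z_n^*=((I-P)^*y_n^*)|_X$. Then $\|z_n^*\|\le1$ and $\mu_n=z_n^*(e_0)<1$.

The hyperplane $\{x_0=0\}$ is $c_0$ with its usual norm. On it $z_n^*=e_n^*-c_n$, where $c_n$ belongs to a finite-dimensional subspace $V\subset\ell_1$ independent of $n$. Fix $n$ so large that $|c(n)|\le\frac13\|c\|_1$ for all $c\in V$. Then $1\ge\|e_n^*-c_n\|_1\ge1+\frac13\|c_n\|_1$, so $c_n=0$ and $z_n^*=\mu_ne_0^*+e_n^*$. With $\tau=1/(2n+1)$, the vector $x=-\tau e_0+(1+\tau)e_n$ has norm one. But $z_n^*(x)=1+\tau(1-\mu_n)>1$, a contradiction.
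\end{proof}

\section{A space with $(au)$ and no unconditional embedding}

We now construct renormings $X_d$ of $\ell_1$ which have $(au)$ but embed only with large distortion into spaces with a 1-unconditional basis. Their norming sets are bounded and closed under reflection of tails, and they contain a system of $d$ sawtooth functions of widely separated frequencies.

Fix $d\in\mathbb N$. Put $N=16d$ and $a_s=N^{-s}$ for $s\ge1$. For $1\le s\le d$ let
$$h_s(\theta)=\operatorname{dist}(\theta,2a_s\mathbb Z),\qquad 0\le\theta\le1.$$
Thus $h_s$ is 1-Lipschitz, $0\le h_s\le a_s$, and $h_s$ takes the values $0$ and $a_s$ alternately at the multiples of $a_s$.

Let $(\theta_t)_{t=1}^\infty$ be a nondecreasing sequence in $[0,1]$. For an interval $I\subset\mathbb N$ write
$$\alpha(I)=\inf_{t\in I}\theta_t,\qquad\beta(I)=\sup_{t\in I}\theta_t,\qquad\lambda(I)=\beta(I)-\alpha(I).$$
We call $I$ {\it $s$-long} if $\lambda(I)>a_{s+1}$, and {\it $s$-short} otherwise. A {\it scheme} consists of such a sequence $(\theta_t)$, a partition of $\mathbb N$ into finitely many intervals $I_1<\cdots<I_m$, signs $\epsilon_1,\ldots,\epsilon_m$, and real numbers $l_s(I),r_s(I)$ for each $1\le s\le d$ and each interval $I$ of the partition, subject to two rules:
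\begin{enumerate}
\item[(L)] If $I$ is $s$-long, then $l_s(I)=h_s(\alpha(I))$ and $r_s(I)=h_s(\beta(I))$.
\item[(S)] If $I$ is $s$-short, then $l_s(I)=r_s(I)$ and $|h_s(\theta_t)-l_s(I)|\le a_{s+1}$ for all $t\in I$.
\end{enumerate}
A scheme defines a function $g$ on $\Gamma=\{1,\ldots,d\}\times\mathbb N$: for $t\in I_j$,
\begin{equation}\label{g}
g(s,t)=\sum_{i<j}\epsilon_i(r_s(I_i)-l_s(I_i))+\epsilon_j(h_s(\theta_t)-l_s(I_j)).
\end{equation}
Let $G$ be the set of all functions obtained in this way.

\begin{Lem}\label{schemes}
Let $g\in G$. Then:
\newline (i) $\sum_{s=1}^d|g(s,t)|\le4$ for every $t$.
\newline (ii) For each $s$ we can write $g(s,t)=\sigma_t+\omega_t$, where $\sum_t|\sigma_{t+1}-\sigma_t|\le1$ and $|\omega_t|\le a_{s+1}$ for all $t$.
\newline (iii) For each $k\in\mathbb N$ there exists $g'\in G$ such that, for every $s$, $g'(s,t)=g(s,t)$ for $t\le k$, and $g'(s,t)+g(s,t)$ is independent of $t$ for $t>k$.
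\end{Lem}

\begin{proof}
(i) Let $I$ be an interval of the partition. If $I$ is $s$-long for some $s\le d$, let $s_0$ be the least such $s$. Then
$$\sum_{s=1}^d|r_s(I)-l_s(I)|\le\lambda(I)+\sum_{s>s_0}a_s\le\lambda(I)+2a_{s_0+1}\le3\lambda(I).$$
If there is no such $s$ the left side is zero. Since $\sum_j\lambda(I_j)\le1$, the sums over $i<j$ in \eqref{g} contribute at most $3$. The last terms contribute at most $\sum_sa_s\le1$.

(ii) For $t\in I_j$ let $\omega_t$ be the last term of \eqref{g} if $I_j$ is $s$-short, and $0$ otherwise. Put $\sigma_t=g(s,t)-\omega_t$. If $t$ and $t+1$ lie in the same $s$-long interval, then $|\sigma_{t+1}-\sigma_t|\le\theta_{t+1}-\theta_t$. In all other cases (L) and (S) give $\sigma_{t+1}=\sigma_t$.

(iii) Let $k\in I=I_j$. If $k=\max I$, we just change the signs of all later intervals. Otherwise split $I$ into $I'=I\cap[1,k]$ and $I''=I\setminus I'$. Give $I'$ the sign $\epsilon_j$ and $I''$ the sign $-\epsilon_j$, and change the signs of all later intervals. Put
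$$l_s(I')=l_s(I),\qquad r_s(I'')=r_s(I).$$
Let $r_s(I')$ be $h_s(\beta(I'))$ if $I'$ is $s$-long, and $l_s(I')$ otherwise. Similarly let $l_s(I'')$ be $h_s(\alpha(I''))$ if $I''$ is $s$-long, and $r_s(I'')$ otherwise. All other data are unchanged.

We check that this is a scheme. If $I$ is $s$-short then so are $I'$ and $I''$, and they inherit (S). If $I$ is $s$-long then $l_s(I')=h_s(\alpha(I'))$ and $r_s(I'')=h_s(\beta(I''))$. So a part which is $s$-long satisfies (L), and a part which is $s$-short satisfies (S) because $h_s$ is 1-Lipschitz.

Let $g'$ be the new function. Since $l_s(I')=l_s(I)$, it agrees with $g$ for $t\le k$. Put $c_s=\sum_{i\le j}\epsilon_i(r_s(I_i)-l_s(I_i))$, and let $c_s'$ be the corresponding sum for the new scheme, up to and including $I''$. For $t\in I''$,
\begin{align*}
g(s,t)&=c_s+\epsilon_j(h_s(\theta_t)-r_s(I)),\\
g'(s,t)&=c_s'-\epsilon_j(h_s(\theta_t)-r_s(I)).
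\end{align*}
On the later intervals we likewise have $g'(s,t)-c_s'=-(g(s,t)-c_s)$. Thus $g'(s,t)+g(s,t)=c_s+c_s'$ for all $t>k$.
\end{proof}

Let $X_d$ be $\ell_1(\Gamma)$ under the norm
$$\|x\|=\max\Big(a_{d+1}\|x\|_1,\ \sup_{g\in G}|\langle x,g\rangle|\Big).$$
By Lemma \ref{schemes} (i) this is an equivalent norm. Parts (i) and (ii) show that the unit vectors $e_{s,t}$ satisfy
\begin{equation}\label{column}
\Big\|\sum_{s=1}^d\epsilon_se_{s,t}\Big\|\le4,\qquad\epsilon_s=\pm1,
\end{equation}
and
\begin{equation}\label{row}
\Big\|\sum_{k=1}^{2M}(-1)^ke_{s,t_k}\Big\|\le1+2Ma_{s+1},\qquad t_1<\cdots<t_{2M}.
\end{equation}
Let $F_{d,k}$ consist of those $y\in X_d$ which vanish for $t\le k$ and satisfy $\sum_ty(s,t)=0$ for each $s$. This subspace is closed and of finite codimension. If $x$ vanishes for $t>k$ and $y\in F_{d,k}$, then $\langle x-y,g\rangle=\langle x+y,g'\rangle$ for $g,g'$ as in Lemma \ref{schemes} (iii). Applying this to $y$ and to $-y$ we find that
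\begin{equation}\label{exact}
\|x-y\|=\|x+y\|.
\end{equation}
In particular $X_d$ has $(au)$, by Lemma \ref{worth} (i).

\begin{Prop}\label{distortion}
Suppose $Y$ has a 1-unconditional basis and $T:X_d\to Y$ is a linear operator with $\|x\|\le\|Tx\|\le C\|x\|$ for all $x$. Then $C\ge\sqrt d/12$.
\end{Prop}

\begin{proof}
We may assume $C\le d$. Let $(b_i)_{i=1}^\infty$ be the basis of $Y$ and put $\gamma=a_{d+1}$. Choose an infinite set $\mathbb M\subset\mathbb N$ such that, for all $s$ and $i$, the $i$th coordinate of $Te_{s,t}$ converges to some $\xi_s(i)$ as $t\to\infty$ in $\mathbb M$. By a gliding hump argument there are $t_1<t_2<\cdots$ in $\mathbb M$, integers $0=m_1<m_2<\cdots$ and vectors $v_{s,k}\in[b_i]_{m_k<i\le m_{k+1}}$ such that, for all $s$ and $k$,
\begin{equation}\label{hump}
\|Te_{s,t_k}-z_{s,k}-v_{s,k}\|\le\gamma,\qquad\text{where } z_{s,k}=\sum_{i\le m_k}\xi_s(i)b_i.
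\end{equation}
Applying $T$ and a partial sum projection in \eqref{column}, and taking limits along $\mathbb M$, gives
\begin{equation}\label{upper}
\Big\|\sum_{s=1}^d\epsilon_sz_{s,k}\Big\|\le4C,\qquad\epsilon_s=\pm1.
\end{equation}
In particular $\|z_{s,k}\|\le4C$.

We first remove the vectors $v_{s,k}$ by averaging. Fix $M$ with $5C/(2M)\le\gamma$, and let $B$ be a set of $2M$ consecutive positive integers. Up to sign, $\sum_{k\in B}(-1)^kz_{s,k}$ is a coordinate projection of $z_{s,\max B}$, so its norm is at most $4C$. For fixed $s$ the $v_{s,k}$ are disjointly supported. Hence by \eqref{row} and \eqref{hump}
$$\Big\|\sum_{k\in B}v_{s,k}\Big\|=\Big\|\sum_{k\in B}(-1)^kv_{s,k}\Big\|\le C(1+2Ma_{s+1})+4C+2M\gamma.$$
Using \eqref{hump} again,
\begin{equation}\label{average}
\Big\|\frac1{2M}\sum_{k\in B}(Te_{s,t_k}-z_{s,k})\Big\|\le Ca_{s+1}+3\gamma\le4Ca_{s+1}.
\end{equation}

Let $n=N^d$ and take successive sets $B_0<B_1<\cdots<B_n$, each consisting of $2M$ consecutive integers. Put $L=m_{\max B_n}$. Then
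$$\frac1{2M}\sum_{k\in B_j}z_{s,k}=\sum_{i=1}^L\rho_j(i)\xi_s(i)b_i,$$
where $\rho_j(i)$ is the proportion of $k\in B_j$ with $m_k\ge i$. Note that
\begin{equation}\label{monotone}
0\le\rho_0(i)\le\rho_1(i)\le\cdots\le\rho_n(i)\le1.
\end{equation}
Choose a nondecreasing sequence $(\theta_t)$ in $[0,1]$ with $\theta_{t_k}=j/n$ for $k\in B_j$ and $0\le j\le n$. The scheme with the single interval $\mathbb N$ and sign $+1$ shows that $g(s,t)=h_s(\theta_t)$ belongs to $G$. By the Hahn--Banach theorem there exists $y^*\in B_{Y^*}$ with $y^*(Tx)=\langle x,g\rangle$ for all $x\in X_d$. Put $w_i=y^*(b_i)$. Then \eqref{average} gives
$$\Big|h_s(j/n)-\sum_{i=1}^L\rho_j(i)\xi_s(i)w_i\Big|\le4Ca_{s+1},\qquad0\le j\le n.$$
We apply this with $j/n=pa_s$ for $p=0,1,\ldots,N^s$. In view of \eqref{monotone},
$$1=\sum_{p=1}^{N^s}|h_s(pa_s)-h_s((p-1)a_s)|\le\sum_{i=1}^L|\xi_s(i)w_i|+8CN^sa_{s+1}.$$
The last term is $8C/N\le1/2$. Therefore
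\begin{equation}\label{lower}
\sum_{i=1}^L|\xi_s(i)w_i|\ge\frac12,\qquad1\le s\le d.
\end{equation}

Finally, \eqref{upper} and 1-unconditionality imply that for all signs $\epsilon_s$
$$\sum_{i=1}^L|w_i|\Big|\sum_{s=1}^d\epsilon_s\xi_s(i)\Big|\le4C.$$
We average over the signs. Khintchine's inequality (with the constant $1/\sqrt2$ of \cite{Szarek}), the Cauchy--Schwarz inequality and \eqref{lower} give
$$4C\ge\frac1{\sqrt{2d}}\sum_{s=1}^d\sum_{i=1}^L|\xi_s(i)w_i|\ge\frac{\sqrt d}{2\sqrt2}.$$
Since $8\sqrt2<12$, the proof is complete.
\end{proof}

\begin{Thm}\label{example}
There is a separable Banach space with property $(au)$ and the Schur property which is not isomorphic to a subspace of any Banach space with an unconditional basis.
\end{Thm}

\begin{proof}
Let $X=(\sum_{d=1}^\infty X_d)_{\ell_1}$. As an $\ell_1$-sum of separable Schur spaces, $X$ is a separable Schur space. Suppose $x=(x_d)\in X$ and $k\in\mathbb N$ are such that $x_d=0$ for $d>k$ and each $x_d$ vanishes for $t>k$. By \eqref{exact}, $\|x-y\|=\|x+y\|$ for all $y$ in the closed finite-codimensional subspace
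$$\{(y_d)\in X:\ y_d\in F_{d,k}\text{ for }1\le d\le k\}.$$
Such $x$ are dense, so $X$ has $(au)$ by Lemma \ref{worth} (i).

Any unconditional basis is 1-unconditional for an equivalent norm. An embedding of $X$ into a space with an unconditional basis would thus give operators as in Proposition \ref{distortion} with $C$ independent of $d$, which is impossible.
\end{proof}

{\bf Remark.} We have not obtained an intrinsic description of all the subspaces of spaces with an unconditional basis. Theorem \ref{example} shows that, in the presence of complemented copies of $\ell_1$, such a description must ask for more than an equivalent norm with $(au)$.

\begin{thebibliography}{99}

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, {\it On bases and unconditional convergence of series in Banach spaces}, Studia Math. {\bf 17} (1958), 151--164.

\bibitem{BD} J. Bourgain and F. Delbaen, {\it A class of special $\mathcal L_\infty$ spaces}, Acta Math. {\bf 145} (1980), 155--176.

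\bibitem{BFT} J. Bourgain, D. H. Fremlin and M. Talagrand, {\it Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. {\bf 100} (1978), 845--886.

\bibitem{CK} S. R. Cowell and N. J. Kalton, {\it Asymptotic unconditionality}, Q. J. Math. {\bf 61} (2010), 217--240; arXiv:0809.2294, whose numbering we follow.

\bibitem{GL} G. Godefroy and D. Li, {\it Banach spaces which are $M$-ideals in their bidual have property $(u)$}, Ann. Inst. Fourier (Grenoble) {\bf 39} (1989), 361--371.

\bibitem{HOR} R. Haydon, E. Odell and H. Rosenthal, {\it On certain classes of Baire-1 functions with applications to Banach space theory}, Lecture Notes in Math. {\bf 1470}, Springer, Berlin, 1991, 1--35.

\bibitem{Hindman} N. Hindman, {\it Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A {\bf 17} (1974), 1--11.

\bibitem{JZ1} W. B. Johnson and B. Zheng, {\it A characterization of subspaces and quotients of reflexive Banach spaces with unconditional bases}, Duke Math. J. {\bf 141} (2008), 505--518.

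\bibitem{JZ2} W. B. Johnson and B. Zheng, {\it Subspaces and quotients of Banach spaces with shrinking unconditional bases}, Israel J. Math. {\bf 185} (2011), 375--388.

\bibitem{KW} N. J. Kalton and D. Werner, {\it Property $(M)$, $M$-ideals, and almost isometric structure of Banach spaces}, J. Reine Angew. Math. {\bf 461} (1995), 137--178.

\bibitem{Lima} \AA. Lima, {\it Property $(wM^*)$ and the unconditional metric compact approximation property}, Studia Math. {\bf 113} (1995), 249--263.

\bibitem{OR} E. Odell and H. P. Rosenthal, {\it A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. {\bf 20} (1975), 375--384.

\bibitem{Rosenthal} H. P. Rosenthal, {\it A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. {\bf 71} (1974), 2411--2413.

\bibitem{Sims} B. Sims, {\it A class of spaces with weak normal structure}, Bull. Austral. Math. Soc. {\bf 49} (1994), 523--528.

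\bibitem{Szarek} S. J. Szarek, {\it On the best constants in the Khinchin inequality}, Studia Math. {\bf 58} (1976), 197--208.

\end{thebibliography}

\end{document}
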